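\documentclass{article}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Two indecomposable consumers generate every homothetic demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many elementary consumers it takes to generate a given market demand. Sandomirskiy and Ushchev (2024) showed that homothetic preferences aggregate by averaging logarithmic expenditure functions, and deduced that each of them is generated by a possibly non-atomic population of indecomposable consumers. We prove that two such consumers suffice, for any number of goods, any aggregate preference, and any prescribed division of income. Moreover, among the populations with given incomes and given market demand, a generic one has only indecomposable members. We characterize the domains where this conclusion holds and show that substitutes and complements may require a continuum of consumers. With two goods, or under a regularity condition, the two consumers can be chosen indecomposable even if their constituents are allowed to be non-homothetic.
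\end{abstract}

\section{Introduction}

How large must a population of elementary consumers be to generate a given market demand? For homothetic preferences, \cite{SU} turned questions of this kind into convex geometry. Their aggregation theorem states that consumers with expenditure functions $E_1,\ldots,E_m$ and income shares $\beta_1,\ldots,\beta_m$ behave as one consumer whose expenditure function $E$ satisfies
\begin{equation}\label{eq_agg}
\ln E=\sum_{k=1}^m\beta_k\ln E_k .
\end{equation}
The elementary, or \emph{indecomposable}, preferences are those that no heterogeneous population generates. Their decomposition theorem inverts~\eqref{eq_agg}: every preference is an aggregate of indecomposable ones. However, the sum has to be replaced by an integral against a Borel measure, and there is no control over the size of the population or its incomes.

In this paper, we show that the finite formula~\eqref{eq_agg} can itself be inverted, with any $m\geq2$ and any positive weights. The key idea is to move curvature from one consumer to another. If a consumer is decomposable, we can lower her curvature at a given price vector by a definite amount, while barely changing anyone's demand and leaving market demand intact. Curvature cannot fall forever, and so decomposable consumers turn out to be exceptional. We obtain three sets of results.

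\begin{enumerate}[label=(\roman*)]
\item \emph{Two consumers suffice.} Every homothetic preference over any number of goods is the aggregate of two indecomposable preferences, with any prescribed incomes (Theorem~\ref{th_main}). No smoothness is assumed, and the number two is optimal. In fact, any population of two or more consumers can be perturbed so that all its members become indecomposable, their expenditure shares move by at most $\varepsilon$, and market demand does not move at all.

\item \emph{The role of the domain.} The same holds in each closed domain that is closed under nesting, and we give a necessary and sufficient condition for an arbitrary closed invariant domain. For substitutes and for complements the conclusion fails as badly as possible: some preferences are generated only by non-atomic populations of indecomposable consumers.

\item \emph{Non-homothetic constituents.} One may suspect that a preference looks indecomposable only because its constituents are required to be homothetic. For two goods, we describe all indecomposable preferences and show that this is never the case. For more goods, if the aggregate preference is regular (e.g., CES), the two consumers can be chosen so that neither is the aggregate of any heterogeneous population of rational consumers (Theorem~\ref{th_absolute}). We do not know whether regularity can be dropped from this last statement.
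\end{enumerate}

\subsection{Related literature}

The closest work is \cite{SU}, whose Theorems~1 and~3 are the two results just described. They also show that piecewise linear expenditure functions are indecomposable. For two goods, they give one sufficient condition for decomposability and another for indecomposability (their Propositions~13 and~14), and our Corollary~\ref{cor_two} closes the gap between the two.

Restricted to the simplex, logarithmic expenditure functions are the exponentially concave functions of portfolio theory \citep{PW}. In that setting, \cite{IL} obtained the piecewise linear extreme points and used them for approximation. Density of extreme points among convex functions goes back to \cite{Johansen} and \cite{Bronshtein}. Density alone does not give exact finite representations, as the simplex of \cite{Poulsen} shows. We are not aware of an earlier finite bound on the number of indecomposable consumers, even for two goods.

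The use of Baire's theorem to find extremal objects is borrowed from the theory of differential inclusions \citep{Cellina,DM,Kirchheim}. In our problem, the Hessian of the aggregate can be singular and degenerate, and perturbations supported in a small ball may not exist. We build global perturbations from the decomposition that we want to rule out.

Our treatment of non-homothetic consumers uses the idea of \cite{Hildenbrand} of integrating over incomes from zero. For smooth demands, the link between substitution effects and the dispersion of individual demands is well known \citep{HHJ,MM}. We need a finite-difference version, since our consumers are typically not smooth.

\section{Preliminaries}

\paragraph{Notation.} There are $n\geq2$ goods, and prices $\vec p$ range over $\R^n_{++}$. We write $\vec e_i$ for the $i$th basis vector, $\partial_i$ for $\partial/\partial p_i$, and $a_+=\max\{a,0\}$. The curvature of a function $\varphi$ in $p_i$ is measured by
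$$
\Delta_t\varphi(\vec p,i)=\frac{2\varphi(\vec p)-\varphi(\vec p+t\vec e_i)-\varphi(\vec p-t\vec e_i)}{t^2},
$$
which is non-negative for concave $\varphi$. A $G_\delta$ set is a countable intersection of open sets.

\paragraph{Preferences and demand.} A homothetic preference is one represented by a non-zero continuous concave homogeneous utility $u\colon\R^n_+\to\R_+$. Its expenditure function is $E(\vec p)=\min\{\langle\vec p,\vec x\rangle: u(\vec x)\geq1\}$. Expenditure functions are exactly the positive concave homogeneous functions on $\R^n_{++}$, and they are non-decreasing. Two of them describe the same preference if and only if they are proportional.

We identify a preference with $f=\ln E$, taken up to an additive constant, and denote the set of all such $f$ by $\cL$. The demand at budget $b$ is $D(\vec p,b)=b\cdot\partial f(\vec p)$, where $\partial f$ is the superdifferential. The expenditure shares $s_i=p_i\,\partial_if$ are defined almost everywhere.

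\paragraph{Topology on preferences.} When discussing convergence, we normalize $f(1,\ldots,1)=0$. Put
$$
\|h\|=\sup_{\vec p\neq\vec q}\frac{|h(\vec p)-h(\vec q)|}{\max_i|\ln p_i-\ln q_i|}.
$$
By Lemmas~1 and~2 of \cite{SU}, $\|f\|\leq1$ for $f\in\cL$, and $\cL$ is compact under locally uniform convergence, which is the convergence in their metric. A domain $\D$ is a set of preferences, and $\cL_\D$ is the corresponding subset of $\cL$. The domain is closed if $\cL_\D$ is closed under locally uniform convergence.

We measure perturbations by the stronger \emph{share distance} $\|f-f'\|$, which equals the essential supremum of $\sum_i|s_i-s_i'|$ over all prices. A closed domain is complete in this distance. Indeed, a Cauchy sequence converges locally uniformly, and $\|\cdot\|$ is lower semicontinuous under such convergence.

\paragraph{Aggregation.} Consumers $f_1,\ldots,f_m\in\cL$ with budgets $b_k>0$ have total budget $B=\sum_kb_k$ and income shares $\beta_k=b_k/B$. Their aggregate is the preference whose demand at budget $B$ is $\sum_kD_k(\vec p,b_k)$ for all $\vec p$. It exists by \cite{Eisenberg} and equals $\sum_k\beta_kf_k$ by Theorem~1 of \cite{SU}.

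A domain is \emph{invariant} if $\cL_\D$ is convex. A preference is \emph{indecomposable in $\D$} if it is an extreme point of $\cL_\D$. When no domain is named, we mean the full domain $\cL$. Call $g$ a \emph{split} of $f$ if $f\pm g\in\cL_\D$. In an invariant domain, $f$ is indecomposable if and only if all its splits are constant. Theorem~3 of \cite{SU} states that, for closed invariant $\D$, each $f\in\cL_\D$ can be written as
\begin{equation}\label{eq_choquet}
f=\int\varphi\dd\mu(\varphi)
\end{equation}
with a Borel probability measure $\mu$ concentrated on the preferences indecomposable in $\D$.

\paragraph{Two goods.} For $n=2$, let $s(t)\in[0,1]$ be the share of the first good at $t=\ln(p_1/p_2)$. It depends affinely on $f$, and $E(z,1)$ is proportional to $\exp\int_0^{\ln z}s(t)\dd t$. Hence, in the sense of distributions,
\begin{equation}\label{eq_two}
\frac{\mathrm d^2}{\mathrm dz^2}E(z,1)=\frac{E(z,1)}{z^2}\cdot\big(s'-s(1-s)\big)(\ln z).
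\end{equation}
Thus $s\colon\R\to[0,1]$ comes from a preference if and only if $s'\leq s(1-s)$. The elasticity of substitution is $1-s'/(s(1-s))$.

\section{Aggregation of indecomposable preferences}\label{sec_main}

Fix a closed invariant domain $\D$, a preference $f\in\cL_\D$, and income shares $\beta_1,\ldots,\beta_m>0$. The populations that generate $f$ with these incomes form the convex set
$$
\cP=\Big\{(f_1,\ldots,f_m)\in(\cL_\D)^m\ :\ \sum_{k=1}^m\beta_kf_k=f\Big\}.
$$
It contains $(f,\ldots,f)$ and is a complete metric space under $\max_k\|f_k-f_k'\|$.

\begin{definition}
A domain $\D$ is closed under nesting if $F(E',E'')$ describes a preference from $\D$ whenever $E'$ and $E''$ do and $F$ is an expenditure function over two goods.
\end{definition}

Here $E'$ and $E''$ are the prices of two composite goods, and $F$ describes a preference over them. Taking $F$ to be Cobb-Douglas shows that such a domain is invariant. The full domain is closed under nesting because $F$ is concave and non-decreasing. So is any domain defined by upper and lower bounds on expenditure shares, since the shares of $F(E',E'')$ are convex combinations of those of $E'$ and $E''$.

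\begin{theorem}\label{th_main}
Let $\D$ be the domain of all homothetic preferences over $n$ goods, or any closed domain that is closed under nesting. For every preference from $\D$ with expenditure function $E$, every $m\geq2$, and all income shares $\beta_1,\ldots,\beta_m>0$, there are preferences indecomposable in $\D$ whose expenditure functions satisfy
$$
\ln E=\sum_{k=1}^m\beta_k\ln E_k .
$$
Moreover, the populations all of whose members are indecomposable in $\D$ form a dense $G_\delta$ subset of~$\cP$.
\end{theorem}

In particular, the measure in~\eqref{eq_choquet} can be supported on two points. One point is enough only if the preference is itself indecomposable. The following example shows what the two consumers may look like.

\begin{example}
Let $n=2$. Choose a measurable set $A\subset\R$ such that both $A$ and its complement meet each interval in a set of positive measure. Put
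$$
\lambda(t)=\int_0^t\big(2\cdot\mathbf 1_A(r)-1\big)\dd r,\qquad s=\frac1{1+e^{-\lambda}},\qquad \tilde s=1-s.
$$
Almost everywhere, $s'=\pm s(1-s)$ and $\tilde s'=\mp\tilde s(1-\tilde s)$, so both functions come from preferences. The first consumer has elasticity of substitution $0$ on $A$ and $2$ off $A$, and the second has the opposite pattern. With equal incomes, they spend half of the total budget on each good, so their aggregate is Cobb-Douglas. By~\eqref{eq_two} and Corollary~\ref{cor_two} below, both are indecomposable.
\end{example}

Finitely many linear pieces would not do in general. If $E_1$ and $E_2$ are minima of finitely many linear functions, then the Hessian of their weighted geometric mean has rank at most one on an open set. This excludes, for instance, CES preferences over three goods.

The proof of the theorem relies on a pair of nests that bend a decomposable preference in opposite directions.

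\begin{lemma}\label{lm_nests}
Let $\D$ be closed under nesting, let $g$ be a split of $\varphi\in\cL_\D$, and let $\delta\in(0,1]$. Put $h=\delta\ln\cosh(g/\delta)$. Then $\|h\|\leq1$, and both $\varphi-h$ and $\varphi+\delta h$ belong to $\cL_\D$.
\end{lemma}

\begin{proof}
We have $\|h\|\leq\|g\|\leq\frac12\|\varphi+g\|+\frac12\|\varphi-g\|\leq1$. For a smooth $\psi\colon\R\to\R$, let $F(a,b)=\sqrt{ab}\,\exp\psi\big(\frac12\ln\frac ab\big)$. Then
$$
\frac{\mathrm d^2}{\mathrm dz^2}F(z,1)=\frac{F(z,1)}{4z^2}\cdot\big(\psi''+(\psi')^2-1\big)\big(\tfrac12\ln z\big).
$$
Hence, $F$ is an expenditure function whenever $\psi''+(\psi')^2\leq1$. In this case,
$$
\varphi+\psi(g)=\ln F\big(e^{\varphi+g},e^{\varphi-g}\big)\in\cL_\D .
$$
For $\psi(t)=-\delta\ln\cosh(t/\delta)$, the condition holds as $\psi''\leq0$ and $|\psi'|\leq1$. For $\psi(t)=\delta^2\ln\cosh(t/\delta)$, it reads $\cosh^{-2}(t/\delta)+\delta^2\tanh^2(t/\delta)\leq1$, which also holds.
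\end{proof}

The preference $\varphi+\delta h$ is within $\delta$ of $\varphi$. Yet, at a point where $g=0$, its curvature in $p_i$ is lower by $(\partial_ig)^2$, however small $\delta$ is. The other nest, $\varphi-h$, allows a second consumer to offset this change.

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $f=\ln E$.

\emph{Step 1: test prices.} Call a pair $(\vec p,i)$ a test if $\limsup_{t\downarrow0}\Delta_tf(\vec p,i)<\infty$. A concave function of one variable is twice differentiable almost everywhere, so almost every point of each line parallel to $\vec e_i$ gives a test. Fix a countable family $\mathcal T$ of tests such that, for each $i$, the points $\vec p$ with $(\vec p,i)\in\mathcal T$ are dense in each line in $\R^n_{++}$ that is parallel to $\vec e_i$ and contains a rational point.

Suppose that $\varphi\in\cL$ enters a convex combination of elements of $\cL$ equal to $f$ with a weight $\alpha>0$. Then $0\leq\Delta_t\varphi\leq\Delta_tf/\alpha$. Hence, at a test $(\vec p,i)$, the derivative $\partial_i\varphi(\vec p)$ exists and
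$$
\kappa(\varphi)=\liminf_{t\downarrow0}\Delta_t\varphi(\vec p,i)\in[0,\infty).
$$
This applies to each member $f_k$ of a population from $\cP$, and to $f_k\pm g$ for each split $g$ of $f_k$. In particular, $\partial_ig(\vec p)$ exists. For a consumer $k$, a test $(\vec p,i)$, and $\varepsilon>0$, define
$$
\mathcal A(k,\vec p,i,\varepsilon)=\big\{(f_1,\ldots,f_m)\in\cP\ :\ f_k\text{ has a split $g$ with }|\partial_ig(\vec p)|\geq\varepsilon\big\}.
$$

\emph{Step 2: each set $\mathcal A$ is closed.} Take a convergent sequence of populations from $\mathcal A$, with $k$th members $f_k^l\to f_k$ and corresponding splits $g^l$ vanishing at $(1,\ldots,1)$. By compactness of $\cL_\D$, along a subsequence $f_k^l\pm g^l\to f_k\pm g$ locally uniformly, where $g$ is a split of $f_k$. By Step~1, all these concave functions are differentiable in $p_i$ at $\vec p$. Derivatives of concave functions of one variable converge at points where the limit is differentiable. Thus $|\partial_ig(\vec p)|\geq\varepsilon$.

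\emph{Step 3: each set $\mathcal A$ has empty interior.} Relabel the consumers so that $k=1$. Let $\cP^\circ$ consist of the populations from $\cP$ such that
\begin{equation}\label{eq_slack}
f_2=(1-\theta)r+\theta f\qquad\text{for some }r\in\cL_\D\text{ and }\theta\in(0,1].
\end{equation}
Mixing any population with $(f,\ldots,f)$ shows that $\cP^\circ$ is dense in $\cP$.

Suppose that $\mathcal A$ contains a non-empty open set $\mathcal O$, and take a population from $\mathcal O\cap\cP^\circ$. Let $g$ be a split of $f_1$ with $|\partial_ig(\vec p)|\geq\varepsilon$. Subtracting a constant, we assume that $g(\vec p)=0$. With $h=\delta\ln\cosh(g/\delta)$ and $\eta=\delta\beta_1/\beta_2$, put
$$
f_1'=f_1+\delta h,\qquad f_2'=f_2-\eta h,\qquad f_j'=f_j\quad\text{for }j\geq3.
$$
The aggregate is unchanged, and $f_1'\in\cL_\D$ by Lemma~\ref{lm_nests}. Using~\eqref{eq_slack} and $f=\sum_j\beta_jf_j$, we get
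$$
f_2'=(1-\theta)r+\frac\theta2f+\frac\theta2\sum_{j\neq1}\beta_jf_j+\Big(\frac{\theta\beta_1}2-\eta\Big)f_1+\eta\,(f_1-h).
$$
For small $\delta$, the coefficients are non-negative and sum to one, and $f_1-h\in\cL_\D$ by Lemma~\ref{lm_nests}. So $f_2'\in\cL_\D$, and it satisfies~\eqref{eq_slack} with $\theta/2$ in place of $\theta$. Since $\|h\|\leq1$, the new population lies in $\mathcal O\cap\cP^\circ$ for small enough $\delta$. Fix such a $\delta$. As $t\to0$,
$$
\delta h(\vec p\pm t\vec e_i)=\tfrac12\big(\partial_ig(\vec p)\big)^2t^2+o(t^2),
$$
and so $\kappa(f_1')=\kappa(f_1)-\big(\partial_ig(\vec p)\big)^2\leq\kappa(f_1)-\varepsilon^2$. The construction applies again to the new population. After finitely many repetitions $\kappa$ becomes negative, a contradiction.

\emph{Step 4: conclusion.} Remove from $\cP$ the sets $\mathcal A(k,\vec p,i,1/j)$ for all consumers $k$, all $(\vec p,i)\in\mathcal T$, and all $j=1,2,\ldots$ By Baire's theorem, the remaining set $\mathcal G$ is a dense $G_\delta$, and in particular is non-empty. It clearly contains every population of indecomposable consumers.

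Conversely, let $g$ be a split of a member $f_k$ of a population from $\mathcal G$. Then $\partial_ig(\vec p)=0$ for all $(\vec p,i)\in\mathcal T$. Restrict $g$ to a line through a rational point parallel to $\vec e_i$. There, $g$ is half the difference of the concave functions $f_k\pm g$, so its right derivative is continuous outside a countable set. This derivative vanishes on a dense set, and hence at every point of continuity. Since $g$ is locally Lipschitz, it is constant on the line. Any two rational price vectors are connected by segments of such lines, so $g$ is constant by continuity. Thus $f_k$ is indecomposable.
\end{proof}

\subsection{Connection to the geometric mean of convex sets}

Let $\mathcal X$ be the family of non-empty closed convex upward-closed subsets of $\R^n_+\setminus\{0\}$. Such a set $X$ is determined by the expenditure function $E_X(\vec p)=\min_{\vec x\in X}\langle\vec p,\vec x\rangle$. The geometric mean $X^\lambda\otimes Y^{1-\lambda}$ is the set corresponding to $E_X^\lambda E_Y^{1-\lambda}$ \citep[Section~3.1]{SU}. Call a set indecomposable if, in each representation of it as a geometric mean with $\lambda\in(0,1)$, both factors are its dilates.

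\begin{corollary}
For every $Z\in\mathcal X$ and $\lambda\in(0,1)$, there are indecomposable $X,Y\in\mathcal X$ such that $Z=X^\lambda\otimes Y^{1-\lambda}$.
\end{corollary}

The analogous statement for Minkowski sums is false. In the plane, only segments and triangles are Minkowski indecomposable \citep{Silverman}, and no finite sum of them is a disk.

\subsection{Application: identification and welfare}

An analyst might hope to identify a population by assuming that its members are elementary. This assumption does not help even if she knows the number of consumers and their incomes.

\begin{corollary}
In the setting of Theorem~\ref{th_main}, if the aggregate preference is decomposable in $\D$, then $\cP$ contains uncountably many populations of indecomposable consumers. Any continuous function on $\cP$ has the same infimum and supremum over these populations as over all of $\cP$.
\end{corollary}

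\begin{proof}
If $g$ is a non-constant split of $f$, then $(f+\beta_2g,\,f-\beta_1g,\,f,\ldots,f)$ is a second point of the convex set $\cP$. So $\cP$ is a complete metric space without isolated points, and its dense $G_\delta$ subsets are uncountable. The second claim follows from density.
\end{proof}

For example, the total equivalent variation $\sum_kb_k\big(E_k(\vec p^0)/E_k(\vec p^1)-1\big)$ of a price change is continuous on $\cP$. Assuming indecomposability therefore does not tighten the bounds on it.

\section{Other invariant domains}

Theorem~\ref{th_main} does not extend to all closed invariant domains. Within the Cobb-Douglas domain, for instance, a preference with $n$ positive shares needs $n$ single-minded consumers with particular incomes. To decide whether the theorem holds in a given domain, it is enough to look at very unequal incomes.

\begin{proposition}\label{prop_criterion}
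For a closed invariant domain $\D$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item for all $f\in\cL_\D$, $m\geq2$, and positive income shares, the populations of consumers indecomposable in $\D$ form a dense $G_\delta$ subset of $\cP$;
\item for all such data, $\cP$ contains at least one such population;
\item every $f\in\cL_\D$ can be written as $(1-\eta)\varphi+\eta\varphi'$ with arbitrarily small $\eta>0$, where $\varphi,\varphi'\in\cL_\D$ may depend on $\eta$ and $\varphi$ is indecomposable in $\D$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app_criterion}.

\subsection{The domains of substitutes and complements}

Let $\D_S$ be the domain where each $s_i$ is non-decreasing in $p_j$ for $j\neq i$, and let $\D_C$ be the domain where it is non-increasing. In these domains, the integral~\eqref{eq_choquet} cannot be replaced even by a countable sum.

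\begin{proposition}\label{prop_atomless}
For every $n\geq2$, each of $\D_S$ and $\D_C$ contains a preference for which every representing measure in~\eqref{eq_choquet} is non-atomic.
\end{proposition}

For substitutes, this already follows from the description of two-good preferences in \citet[Section~5.2]{SU}. The case of complements is new. We alternate Leontief stretches, on which all constituents must agree, with stretches that are closer and closer to Cobb-Douglas; see Appendix~\ref{app_atomless}.

For two goods, substitutes lie exactly at a threshold. Given $\rho\in(0,1]$, send $f\in\cL$ to the function $\rho^{-1}f(p_1^\rho,\ldots,p_n^\rho)$. Its exponential is positive, homogeneous, and quasi-concave, hence concave. This map is affine, continuous, and preserves the share distance, so the conclusion of Theorem~\ref{th_main} carries over to its image. For $n=2$, the image is given by $s'\leq\rho\,s(1-s)$, i.e., the elasticity of substitution is at least $1-\rho$. Thus, if the elasticity is bounded below by $\sigma<1$, two consumers suffice. At $\sigma=1$ we get $\D_S$, where a continuum may be needed.

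\section{Indecomposability without homotheticity}

We now allow the constituents to be arbitrary \emph{rational} consumers, by which we mean that their preferences over $\R^n_+$ are complete, transitive, continuous, and locally non-satiated.

\begin{definition}
A homothetic preference with expenditure function $E$ and demand $D$ is absolutely indecomposable if, for any finite population of rational consumers with budgets $b_k>0$ summing to $B$, the identity
\begin{equation}\label{eq_general}
\sum_kD_k(\vec p,b_k)=D(\vec p,B)\qquad\text{for all }\vec p\in\R^n_{++}
\end{equation}
implies $D_k(\vec p,b_k)=\beta_kD(\vec p,B)$ for all $k$ and all $\vec p$ at which $E$ is differentiable.
\end{definition}

The sum in~\eqref{eq_general} is the Minkowski sum of demand sets. Absolute indecomposability implies indecomposability. It may seem too much to ask for, since non-homothetic consumers can locally generate essentially any analytic market demand \citep{CE}. The global identity~\eqref{eq_general} is more restrictive: it forces any disagreement between consumers to show up as substitution in the aggregate.

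We say that $E$ is \emph{strongly concave in $p_i$} on an open ball $U\subset\R^n_{++}$ if there is $c>0$ such that $\Delta_tE(\vec p,i)\geq c$ whenever $t>0$ and $\vec p\pm t\vec e_i\in U$. A preference is \emph{densely flat} if there is no such pair $(i,U)$.

\begin{proposition}\label{prop_flat}
For any number of goods, a densely flat preference is absolutely indecomposable.
\end{proposition}

We prove this in Appendix~\ref{app_flat} by integrating the weak axiom of revealed preference over pairs of incomes. For two goods, we obtain a complete description of indecomposable preferences.

\begin{corollary}\label{cor_two}
For $n=2$, the following are equivalent: (a) the preference is indecomposable; (b) it is absolutely indecomposable; (c) there is no interval on which $E(z,1)+cz^2$ is concave in $z$ for some $c>0$.
\end{corollary}

\begin{proof}
Homogeneity gives $p_1^2\,\partial_1^2E=p_2^2\,\partial_2^2E$ in the sense of distributions, so (c) is equivalent to dense flatness. Thus (c) implies (b) by Proposition~\ref{prop_flat}, and (b) implies (a).

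The remaining implication is Proposition~13 of \cite{SU}, and we recall the argument. Suppose that (c) fails on an interval, and let $h\neq0$ be smooth with compact support inside it. Writing $E$ for $E(\cdot,1)$, we have $(e^{\pm\varepsilon h}E)''=e^{\pm\varepsilon h}\big(E''+O(\varepsilon)\big)\leq0$ on the interval for small $\varepsilon$. So $\varepsilon h(p_1/p_2)$ is a non-constant split, and (a) fails.
\end{proof}

Call a preference \emph{regular} if, on a dense open set of prices, $E$ is twice continuously differentiable and its Hessian has the maximal possible rank $n-1$. CES and Cobb-Douglas preferences with positive weights are regular.

\begin{theorem}\label{th_absolute}
Consider the full domain, and suppose that $n=2$ or that the aggregate preference is regular. For every $m\geq2$ and all positive income shares, the populations of absolutely indecomposable consumers contain a dense $G_\delta$ subset of $\cP$. In particular, the preference is the aggregate of two absolutely indecomposable ones with any prescribed incomes.
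\end{theorem}

For $n=2$, this follows from Theorem~\ref{th_main} and Corollary~\ref{cor_two}. For regular preferences, we show in Appendix~\ref{app_absolute} that the members of a generic population are densely flat. This route cannot work for all preferences, as the next example shows.

\begin{example}
Let $E=p_3+\sqrt{p_1p_2}$. This function is strongly concave in $p_1$ on small balls, yet it is indecomposable. Indeed, let $g$ be a split of $f=\ln E$. On a line parallel to $\vec e_3$, concavity of $e^{f\pm g}$ gives $(f\pm g)''+(f'\pm g')^2\leq0$. Averaging, we get $f''+(f')^2+(g')^2\leq0$. Since $E$ is affine on the line, $f''+(f')^2=0$, and so $g$ does not depend on $p_3$. Then both functions $e^{\pm g}=\lim_{p_3\to\infty}e^{f\pm g}/p_3$ are non-decreasing in $(p_1,p_2)$, which forces $g$ to be constant.
\end{example}

By Theorem~\ref{th_main}, regularity can be dropped from Theorem~\ref{th_absolute} if and only if every indecomposable preference is absolutely indecomposable. For $n\geq3$, we leave this question open.

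\appendix

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop_criterion}}\label{app_criterion}

Clearly, (a) implies (b), and (b) implies (c). Assume (c), and let $\mathcal G_k\subset\cP$ be the set of populations with $f_k$ indecomposable in $\D$. By Baire's theorem, it is enough to show that each $\mathcal G_k$ is a dense $G_\delta$, and we may take $k=1$.

For rational price vectors $\vec p,\vec q$ and an integer $j\geq1$, consider the populations such that $f_1$ has a split with $|g(\vec p)-g(\vec q)|\geq1/j$. They form a closed set by compactness of $\cL_\D$. The union of these countably many sets is the complement of $\mathcal G_1$, so $\mathcal G_1$ is a $G_\delta$.

To prove density, it suffices to approximate a population satisfying~\eqref{eq_slack}. Write $f_1=(1-\eta)\varphi+\eta\varphi'$ as in (c), and replace the first two consumers by
$$
f_1'=\varphi=f_1+\eta(\varphi-\varphi'),\qquad f_2'=f_2+\frac{\beta_1}{\beta_2}\,\eta\,(\varphi'-\varphi).
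$$
The aggregate is unchanged. By~\eqref{eq_slack}, $f_2$ is a convex combination of elements of $\cL_\D$ in which $\varphi$ has weight $\theta\beta_1(1-\eta)$. For small $\eta$, this weight exceeds $\eta\beta_1/\beta_2$, and so $f_2'\in\cL_\D$. The new population lies in $\mathcal G_1$, within distance $2\eta\max\{1,\beta_1/\beta_2\}$ of the original one. \qed

\subsection{Proof of Proposition~\ref{prop_atomless}}\label{app_atomless}

Let $\D$ be $\D_S$ or $\D_C$. If $\mu$ in~\eqref{eq_choquet} has an atom of mass $\alpha>0$ at $\varphi$, then $\varphi$ is indecomposable in $\D$ and $f=\alpha\varphi+(1-\alpha)\varphi'$ with $\varphi'\in\cL_\D$, because $\cL_\D$ is compact and convex. We construct $f$ such that every $\varphi\in\cL_\D$ appearing in such an identity is decomposable in $\D$.

Our $f$ depends only on $p_1$ and $p_2$. Since $\varphi$ and $\varphi'$ are non-decreasing, the same is true of $\varphi$, and of $\varphi'$ if $\alpha<1$. If $\alpha=1$, we take $\varphi'=\varphi$. So we may assume that $n=2$ and write the identity in terms of shares as
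$$
s=\alpha v+(1-\alpha)w .
$$
By~\eqref{eq_two}, $\D_S$ consists of all non-increasing functions $\R\to[0,1]$, and $\D_C$ consists of the Lipschitz functions $\R\to[0,1]$ with $0\leq s'\leq s(1-s)$ almost everywhere.

\emph{Substitutes.} Let $s(t)=1/(1+e^t)$. Then $v$ is continuous and has limits $1$ and $0$ at $-\infty$ and $+\infty$. Take a smooth $\chi\neq0$ with compact support in $(0,1)$. For small $\varepsilon>0$, the functions $v\pm\varepsilon\chi(v)$ are distinct, non-increasing, and take values in $[0,1]$. Thus $v$ is decomposable.

\emph{Complements.} Let $I_j=(2j,2j+1)$ for $j=1,2,\ldots$ Take $s=1/(1+e^{-\lambda})$, where $\lambda$ is continuous, has slope $1/j$ on $I_j$, and has slope $1$ elsewhere. Then $s'=\lambda's(1-s)$, so $s$ belongs to $\D_C$. Almost everywhere outside the intervals $I_j$,
$$
s(1-s)=s'\leq\alpha v(1-v)+(1-\alpha)w(1-w)=s(1-s)-\alpha(1-\alpha)(v-w)^2 .
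$$
Hence, $v=s$ there and, by continuity, at the endpoints of each $I_j$. By monotonicity, $v$ maps the closure of $I_j$ onto $J_j=[s(2j),s(2j+1)]$ and takes no value in the interior of $J_j$ outside $I_j$.

For $x=1/(1+e^{-\lambda})$, the derivative of $\ln(x(1-x))$ in $\lambda$ is $1-2x\in[-1,1]$. So $x(1-x)$ varies over $J_j$ by a factor of at most $e<3$. Fix $j\geq6/\alpha$. Almost everywhere on $I_j$,
$$
0\leq v'\leq\frac{s'}\alpha=\frac{s(1-s)}{j\alpha}\leq\frac12\,v(1-v).
$$
Take a smooth $\chi\neq0$ supported in the interior of $J_j$, and put $v_\pm=v\pm\varepsilon\chi(v)$. These functions are distinct and coincide with $v$ outside $I_j$. For small $\varepsilon>0$, on $I_j$ we have
$$
0\leq v_\pm'=\big(1\pm\varepsilon\chi'(v)\big)v'\leq\tfrac34\,v(1-v)\leq v_\pm(1-v_\pm).
$$
Thus $v_\pm$ belong to $\D_C$, and $v$ is decomposable. \qed

\subsection{Proof of Proposition~\ref{prop_flat}}\label{app_flat}

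Suppose that~\eqref{eq_general} holds and that, at some point $\vec p^0$ where $E$ is differentiable, not all demands equal $\beta_kD(\vec p^0,B)$. We show that $E$ is strongly concave in some $p_i$ on a ball. Rescaling prices and $E$, we assume that $B=1$ and $E(\vec p^0)=1$.

For $\tau>0$, let $X_k(\vec p,\tau)=D_k(\vec p,\beta_k\tau)/\beta_k$. This correspondence is upper hemicontinuous with non-empty compact values, and its elements cost exactly $\tau$ at prices $\vec p$. Demand is unchanged when prices and budgets are scaled together, so~\eqref{eq_general} gives
\begin{equation}\label{eq_mean}
\sum_k\beta_kX_k(\vec p,\tau)=\tau\cdot\frac{\partial E(\vec p)}{E(\vec p)}\qquad\text{for all }\vec p\text{ and }\tau>0 .
\end{equation}
The sets $X_k(\vec p^0,1)$ are therefore singletons that average to $\nabla E(\vec p^0)$ and are not all equal to it. Hence, there are a good $i$, a consumer $l$, and $c>0$ such that the $i$th coordinate of $X_l(\vec p^0,1)$ equals $a^0+3c$, where $a^0=\partial_iE(\vec p^0)$.

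Whenever $\partial_iE(\vec p)$ exists, \eqref{eq_mean} shows that all elements of $X_k(\vec p,\tau)$ have the same $i$th coordinate. We denote it by $x_k(\vec p,\tau)$. It is continuous in $\tau$ by upper hemicontinuity.

\emph{Step 1: an integrated weak axiom.} Let $\vec p$ and $\vec q=\vec p+t\vec e_i$, $t>0$, be points where $\partial_iE$ exists. Put
$$
T=E(\vec p),\qquad T'=E(\vec q),\qquad a=\partial_iE(\vec p),\qquad a'=\partial_iE(\vec q),
$$
and note that $0\leq T'-T\leq ta$. An element of $X_k(\vec p,\tau)$ costs $C_k(\tau)=\tau+t\,x_k(\vec p,\tau)$ at prices $\vec q$. An element of $X_k(\vec q,\tau')$ costs $\tilde C_k(\tau')=\tau'-t\,x_k(\vec q,\tau')\geq0$ at prices $\vec p$.

The inequalities $C_k(\tau)<\tau'$ and $\tilde C_k(\tau')<\tau$ cannot both hold. Otherwise, by local non-satiation, each of the two demanded bundles would be strictly preferred to the other. So the rectangle $(0,T]\times(0,T']$ is covered by the sets $\{\tau'\leq C_k(\tau)\}$ and $\{\tau\leq\tilde C_k(\tau')\}$. Comparing areas, we get
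$$
TT'\leq\int_0^T\min\{C_k(\tau),T'\}\dd\tau+\int_0^{T'}\tilde C_k(\tau')\dd\tau'.
$$
Write $\min\{C_k,T'\}=C_k-(C_k-T')_+$ and average over $k$ with weights $\beta_k$. By~\eqref{eq_mean}, the averages of $C_k(\tau)$ and $\tilde C_k(\tau')$ are $\tau(1+ta/T)$ and $\tau'(1-ta'/T')$. Therefore,
\begin{equation}\label{eq_dispersion}
\sum_k\beta_k\int_0^T\big(C_k(\tau)-T'\big)_+\dd\tau\ \leq\ \frac{(T'-T)^2}2+\frac t2\,(aT-a'T')\ \leq\ \frac t2\,T'(a-a'),
\end{equation}
where the last step uses $(T'-T)^2\leq ta(T'-T)$.

\emph{Step 2: strong concavity.} Let $U$ be a small ball around $\vec p^0$, and let $\vec p,\vec q\in U$ be as in Step~1. The interval $[T-ct,T]$ is then close to the point $1$. By upper hemicontinuity of $X_l$ and $\partial E$, we can choose $U$ so small that, for all such $\vec p$ and $\vec q$,
$$
T'\leq2,\qquad a\leq a^0+c,\qquad x_l(\vec p,\tau)\geq a^0+2c\quad\text{for }\tau\in[T-ct,T].
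$$
On this interval, $C_l(\tau)-T'\geq\tau+t(a^0+2c)-T-ta\geq\tau-T+ct$. So the left-hand side of~\eqref{eq_dispersion} is at least $\beta_lc^2t^2/2$, and we obtain
$$
\partial_iE(\vec p)-\partial_iE(\vec p+t\vec e_i)\geq\tfrac12\beta_lc^2t .
$$
On each line parallel to $\vec e_i$, the derivative $\partial_iE$ exists outside a countable set. Integrating the last inequality gives $\Delta_tE(\vec p,i)\geq\beta_lc^2/2$ whenever $\vec p\pm t\vec e_i\in U$. Thus the preference is not densely flat. \qed

\subsection{Proof of Theorem~\ref{th_absolute}}\label{app_absolute}

It remains to consider a regular $f=\ln E$. Fix a consumer $k$, a good $i$, a ball $U\subset\R^n_{++}$ with rational center and radius, and a rational $c>0$. Let $\mathcal B\subset\cP$ be the closed set of populations for which the normalized function $E_k=e^{f_k}$ satisfies $\Delta_tE_k(\vec p,i)\geq c$ whenever $\vec p\pm t\vec e_i\in U$. Outside these countably many sets, all consumers are densely flat. By Proposition~\ref{prop_flat} and Baire's theorem, it suffices to approximate any population by populations outside $\mathcal B$. We relabel so that $k=1$ and $i\neq n$.

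Choose $\vec p^0\in U$ in the open set from the definition of regularity. We work on the slice $\{p_n=p_n^0\}$, identified with $\R^{n-1}_{++}$. A function $\varphi$ on the slice is the restriction of an element of $\cL$ if and only if $e^\varphi$ is concave. Where $\nabla\varphi$ is Lipschitz, concavity means that the matrix
$$
K[\varphi]=-\nabla^2\varphi-\nabla\varphi\,\nabla\varphi^{\top}=-e^{-\varphi}\,\nabla^2e^\varphi
$$
is positive semidefinite almost everywhere. Matrix inequalities below refer to this order.

The kernel of the Hessian of $E$ at $\vec p^0$ is spanned by $\vec p^0$, which is not parallel to the slice. Hence, $K[f]$ is continuous and positive definite on the closure of a small ball $V$ around $\vec p^0$ in the slice. Since $f_k$ and $f-\beta_kf_k$ are concave, $\nabla^2f/\beta_k\leq\nabla^2f_k\leq0$ in the sense of distributions. So each $f_k$ has a Lipschitz gradient on $V$.

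We make three arbitrarily small changes to the population, keeping the name $f_k$ after each. Note that a perturbation supported in $V$ that is small in $C^1$ is also small in the share distance.

\emph{Step 1: creating slack.} Replace each $f_k$ by $(1-\theta)f_k+\theta f$ with a small $\theta>0$. Since
$$
K[(1-\theta)f_k+\theta f]\geq(1-\theta)K[f_k]+\theta K[f],
$$
we now have $K[f_k]\geq2\gamma I$ on $V$ for all $k$ and some $\gamma>0$.

\emph{Step 2: smoothing.} Let $\chi$ be a smooth function with values in $[0,1]$, supported in $V$ and equal to $1$ near $\vec p^0$. Let $\omega_\delta$ be a standard mollifier. Put $h_k=f_k-f$ and
$$
\tilde f_k=f_k+\chi\cdot(\omega_\delta*h_k-h_k).
$$
The aggregate is unchanged as $\sum_k\beta_kh_k=0$. Near $\vec p^0$, the function $\tilde f_k=f+\omega_\delta*h_k$ is $C^2$. As $\delta\to0$, we have $\omega_\delta*h_k\to h_k$ in $C^1$ and $\omega_\delta*\nabla^2f\to\nabla^2f$ uniformly on the support of $\chi$. Since $\nabla f_k$ is uniformly continuous,
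$$
K[\tilde f_k]=(1-\chi)K[f_k]+\chi\cdot\big(\omega_\delta*K[f_k]\big)+o(1)
$$
almost everywhere on $V$, with a uniform error term. For small $\delta$, we get a nearby population from $\cP$ whose members are $C^2$ near $\vec p^0$ and satisfy $K[f_k]\geq\gamma I$ on $V$.

\emph{Step 3: flattening.} Let $Q=K[f_1](\vec p^0)$ and $\vec z=Q\vec e_i/\sqrt{Q_{ii}}$. Then $z_i^2=Q_{ii}$, and $\vec z\vec z^\top\leq Q$ by the Cauchy-Schwarz inequality. Fix $\eta\in(0,1)$ with $\eta\,Q_{ii}\max_jp^0_j<c$. Choose a ball $W\subset V$ around $\vec p^0$ on which $K[f_1]\geq(1-\eta/2)Q$, and a new cutoff $\chi$ as above, supported in $W$. Put
$$
h(\vec p)=(1-\eta)\,\chi(\vec p)\,\delta^2\ln\cosh\big(\langle\vec z,\vec p-\vec p^0\rangle/\delta\big).
$$
As $\delta\to0$, both $h$ and $\nabla h$ are $O(\delta)$, and $\nabla^2h=(1-\eta)\,\xi\,\vec z\vec z^\top+O(\delta)$ for a function $\xi$ with values in $[0,1]$. Let $f_1'=f_1+h$ and $f_2'=f_2-(\beta_1/\beta_2)h$. On $W$,
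$$
K[f_1']\geq\tfrac\eta2\,Q-O(\delta)I,\qquad K[f_2']\geq\gamma I-O(\delta)I .
$$
For small $\delta$, we thus obtain a nearby population from $\cP$. At $\vec p^0$, we have $\nabla h=0$ and $\nabla^2h=(1-\eta)\vec z\vec z^\top$, so $K[f_1']_{ii}=\eta Q_{ii}$. The normalized expenditure function $E_1'$ satisfies $E_1'(\vec p^0)\leq\max_jp_j^0$ by monotonicity and homogeneity. Hence,
$$
\lim_{t\downarrow0}\Delta_tE_1'(\vec p^0,i)=E_1'(\vec p^0)\,\eta\,Q_{ii}<c,
$$
and the new population lies outside $\mathcal B$. \qed

\end{document}
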